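# The bi-free R-transform for any number of bands, and the regularity of bi-free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voiculescu's partial R-transform expresses the generating series of two-band bi-free cumulants through a two-variable Green function. We prove a closed formula for any number of bands, with no commutation hypothesis, over the scalars and with amalgamation. The formula is a finite sum over dissections of a polygon. We deduce a global formula, with non-vanishing denominators, for all multi-band Green functions of a self-adjoint bi-free sum. By studying these denominators at the real boundary, we determine exactly when the bi-free convolution of two planar measures is absolutely continuous with respect to the product of its marginals.

## 1. Introduction

### 1.1. Previous results

A *band* of a word in left and right variables is a maximal run of letters from the same side. Let $a$ be a left variable and $b$ a right variable, and let $\kappa_{m,n}$ be the bi-free cumulant of the two-band word $a^mb^n$. Voiculescu [V2, Theorem 2.4] proved that
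$$\sum_{m,n\ge1}\kappa_{m,n}z^mw^n=1-\frac{zw}{G_{a,b}(K_a(z),K_b(w))}.\tag{1}$$
Here $G_{a,b}(z,w)=\varphi((z-a)^{-1}(w-b)^{-1})$ and $K_a(z)=z^{-1}+R_a(z)$. Adding $zR_a(z)+wR_b(w)$ gives his partial R-transform.

The main later developments are the following.

- Mastnak and Nica [MN] and Charlesworth, Nelson and Skoufranis [CNS1, CNS2] described each individual bi-free cumulant by Möbius inversion.
- Skoufranis reproved (1) combinatorially [S1] and extended it to the operator-valued setting [S2, Theorem 5.6].
- Huang and Wang [HW] and Hasebe, Huang and Wang [HHW] extended the two-band transform, and the convolution $\boxplus\boxplus$, to all probability measures on $\mathbb R^2$.
- Belinschi, Bercovici, Gu and Skoufranis [BBGS] treated the subordination form of (1), scalar and operator-valued, using upper triangular $2\times2$ matrices. They applied it to the atoms of bi-free convolutions, and noted that much stronger regularity results are known for free convolution.

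For general variables, the closed formulas known to me all stop at two bands. Two-band moments do not determine a two-faced distribution unless one assumes relations between the left and right variables, as in [V2, §3]. We remove this restriction.

### 1.2. Notation

Take any sequence of $n$ variables, each declared left or right. Repetitions are allowed. Name the left ones $x_1,\dots,x_p$ from first to last, and the right ones $x_{p+1},\dots,x_n$ from *last to first*. For example, $a,b,a,b$ becomes $x_1,x_4,x_2,x_3$. The symbol $\prod^{\to}$ denotes a product in the original order.

Let $\emptyset\ne S\subset[n]=\{1,\dots,n\}$. For positive integers $\mathbf m=(m_i)_{i\in S}$, let $\kappa_{\mathbf m}$ be the bi-free cumulant of the word $\prod^{\to}_{i\in S}x_i^{m_i}$, which has $\sum m_i$ letters. Put
$$C_S(u)=\sum_{\mathbf m}\kappa_{\mathbf m}\prod_{i\in S}u_i^{m_i},\qquad G_S(z)=\varphi\Big(\prod\nolimits^{\to}_{i\in S}(z_i-x_i)^{-1}\Big),\qquad u_S=\prod_{i\in S}u_i .$$
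Then $C_{\{i\}}=u_iR_{x_i}(u_i)$, and $\sum_SC_S$ is the $n$-variable analogue of the partial R-transform. Every bi-free cumulant is a coefficient of a series of this kind.

Regard $S=\{s_1<\dots<s_k\}$, $k\ge3$, as the vertex set of a convex polygon. A *dissection* of $S$ is a set, possibly empty, of pairwise non-crossing diagonals. Its *cells* are the resulting polygons. Its *edges* are the $k$ sides together with the chosen diagonals. We identify cells and edges with their vertex sets. For $k=2$ there is by convention one dissection, with one edge and no cells. We write $\mathcal D(S)$ for the set of dissections.

### 1.3. New results

**Theorem 1.** *Let $x_1,\dots,x_n$ lie in a Banach-algebra probability space. Put $K(u)=(K_{x_i}(u_i))_i$ and $M_S=G_S(K(u))/u_S$. For $|S|\ge2$ we have, as germs of holomorphic functions at $u=0$,*
$$\boxed{\;C_S=(-1)^{|S|}-\sum_{D\in\mathcal D(S)}\frac{\prod_{F\text{ cell of }D}(-M_F)}{\prod_{e\text{ edge of }D}M_e}\;}\tag{2}$$

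The case $C_{12}=1-1/M_{12}$ is (1). The next two cases are
$$C_{123}=\frac{M_{123}}{M_{12}M_{23}M_{13}}-1,$$
$$C_{1234}=1+\frac{M_{1234}-M_{123}M_{134}/M_{13}-M_{124}M_{234}/M_{24}}{M_{12}M_{23}M_{34}M_{14}}.$$
Thus, for any number of bands, the only functions that must be inverted are the one-variable Cauchy transforms. Theorem 1′ in Section 3 is the operator-valued version. Its two-variable case is Skoufranis's formula.

For the next result, recall free subordination [V3, Bi, BB]. If $\mu=\mu_1\boxplus\mu_2$, there are holomorphic maps $\omega_1,\omega_2:\mathbb C^+\to\mathbb C^+$ with $\Im\omega_k(z)\ge\Im z$ and
$$G_\mu=G_{\mu_1}\circ\omega_1=G_{\mu_2}\circ\omega_2,\qquad \omega_1(z)+\omega_2(z)=z+1/G_\mu(z).\tag{3}$$
In a truncated cone at infinity, $\omega_k=K_{\mu_k}\circ G_\mu$. Extend $\omega_k$ to $\mathbb C^-$ by reflection, and put
$$\theta(z)=\Big(1-\frac{\Im z}{\Im\omega_1(z)}\Big)^{1/2}\Big(1-\frac{\Im z}{\Im\omega_2(z)}\Big)^{1/2}\in[0,1).$$

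Let $(x_i^{(1)})_{i\le n}$ and $(x_i^{(2)})_{i\le n}$ be bi-free self-adjoint families in a $C^*$-probability space, with the same left/right pattern. Let $x_i=x_i^{(1)}+x_i^{(2)}$, and let $\omega_{i,1},\omega_{i,2},\theta_i$ be the functions above for this free sum. For $z\in(\mathbb C\setminus\mathbb R)^n$ put
$$u_i=G_{x_i}(z_i),\qquad M_S=\frac{G_S(z)}{u_S},\qquad M^{(k)}_S=\frac{G^{(k)}_S\big((\omega_{i,k}(z_i))_i\big)}{u_S},$$
where $G_S^{(k)}$ is the Green function of the $k$-th family.

For a pair $e$, write $\lambda_k=M_e^{(k)}$ and define
$$\Delta_e=\lambda_1+\lambda_2-\lambda_1\lambda_2,\qquad 
v(e)=\begin{pmatrix}\lambda_1\lambda_2\\ \lambda_2\\ \lambda_1\end{pmatrix},\qquad 
Q(e)=\begin{pmatrix}\lambda_1+\lambda_2&\lambda_2&\lambda_1\\ \lambda_2&\lambda_2-1&1\\ \lambda_1&1&\lambda_1-1\end{pmatrix}.$$
The entries are indexed by *colours* $0,1,2$. Finally, put $w_0(F)=-1$ and $w_k(F)=M_F^{(k)}$ for $k=1,2$.

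**Theorem 2.** *On all of $(\mathbb C\setminus\mathbb R)^n$, for $e=\{i,j\}$,*
$$|\Delta_e|\ge1-\theta_i(z_i)\theta_j(z_j)>0,\qquad M_e=\lambda_1\lambda_2/\Delta_e .\tag{4}$$
*On the same domain, for $|S|\ge3$,*
$$M_S=\sum_{D\in\mathcal D(S)}\ \sum_{\gamma}\ \prod_{F\text{ cell}}w_{\gamma(F)}(F)\prod_{e\text{ side}}\frac{v_{\gamma(F_e)}(e)}{\Delta_e}\prod_{e\text{ diagonal}}\frac{Q_{\gamma(F_e),\gamma(F'_e)}(e)}{\Delta_e}.\tag{5}$$
*Here $\gamma$ runs over all colourings of the cells of $D$ by $\{0,1,2\}$, and $F_e$, $F'_e$ denote the cells adjacent to $e$.*

Call a line *oblique* if it is neither horizontal nor vertical. The case of equality in the estimate behind (4), at real arguments, leads to the following theorem.

**Theorem 3.** *Let $\eta_1,\eta_2$ be Borel probability measures on $\mathbb R^2$, neither a point mass. Let $\mu,\nu$ be the marginals of $\eta=\eta_1\boxplus\!\boxplus\,\eta_2$.*

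*(a) We have $\eta\ll\mu\otimes\nu$ if and only if neither of the following holds:*

- *(L) $\eta_1$ and $\eta_2$ are carried by parallel (possibly equal) oblique lines;*
- *(T) each $\eta_k$ is carried by two points of some oblique line.*

*In case (L), $\eta$ is carried by a line. In case (T), it is carried by a conic.*

*(b) Suppose that neither (L) nor (T) holds, and that neither $\eta_k$ is carried by a horizontal or vertical line. Then there are open sets $U,V\subset\mathbb R$, carrying the non-atomic parts of $\mu,\nu$, such that $\eta$ has a Lebesgue density on $U\times V$. This density is real-analytic outside a set of at most two points. In particular, $\eta$ is Lebesgue absolutely continuous if and only if $\mu$ and $\nu$ have no atoms.*

This is a bi-free counterpart of Belinschi's Lebesgue decomposition theorem [B]. One case of (a) was known in another language. When $\eta_1$ lies on the diagonal and $\eta_2$ on the vertical axis, both with compact support, it is the absolute continuity of the overlap measure proved by Février, Nica and Szpojankowski [FNS, Theorem 1.1].

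**Sources of the methods.** The use of triangular matrices extends the $2\times2$ idea of [BBGS]. Identity (7) below is an instance of the usual operator-valued R-transform argument [V4, Sp]. Inversion of series by trees is classical [BCW], and Schröder trees were applied to individual free cumulants in [JMNT]. For semicircular variables, multi-resolvent formulas indexed by non-crossing graphs or polygon partitions appear in [CES, YY]. The centred resolvents of Section 4 come from Haagerup [H], and are also used in [V2].

## 2. An inversion lemma

For $S=\{s_1<\dots<s_k\}$ with $k\ge2$, call $\partial S=\{s_1,s_k\}$ the *base* of $S$. Call the pairs $\{s_j,s_{j+1}\}$ its *short sides*.

Let $B$ be a vector space. We view a strictly upper triangular $n\times n$ matrix over $B$ as a family $N=(N_e)$ indexed by pairs, and put $N_S=(N_{s_1s_2},\dots,N_{s_{k-1}s_k})$. A family of multilinear maps $A_S:B^{|S|-1}\to B$, $|S|\ge2$, defines a map $\Phi_A$ by
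$$\Phi_A(N)_e=\sum_{\partial S=e}A_S(N_S).$$
The map $\Phi_A$ determines each $A_S$: take $N$ supported on the short sides of $S$.

Suppose that $A_e$ is invertible for every pair $e$. Each edge of a dissection $D\in\mathcal D(S)$ is either a short side of $S$ or the base of exactly one cell. Given $b_1,\dots,b_{k-1}\in B$, label the edges recursively:

- the short side $e=\{s_j,s_{j+1}\}$ gets the label $A_e^{-1}(b_j)$;
- the base $e$ of a cell $F$ gets the label $-A_e^{-1}A_F(\ell_1,\dots,\ell_{|F|-1})$, where the $\ell_j$ are the labels of the short sides of $F$, in order.

Let $A^D(b_1,\dots,b_{k-1})$ be the label of $\partial S$. If $B=\mathbb C$, we identify multilinear maps with scalars, and then $A^D=\prod_F(-A_F)\big/\prod_eA_e$.

**Lemma 4.** *The map $\Phi_A$ is bijective, and $\Phi_A^{-1}=\Phi_P$ with $P_S=\sum_{D\in\mathcal D(S)}A^D$.*

*Proof.* The equation $W=\Phi_A(N)$ is equivalent to
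$$N_e=A_e^{-1}(W_e)-\sum_{\partial F=e,\ |F|\ge3}A_e^{-1}A_F(N_F)\qquad\text{for all }e.$$
This determines $N_{ij}$ uniquely, by induction on $j-i$.

A dissected polygon with base $e$ is either the single edge $e$, or consists of a cell $F$ with base $e$ together with a dissected polygon based on each short side of $F$. Hence the quantities $\sum_{\partial S=e}\sum_{D\in\mathcal D(S)}A^D(W_S)$ satisfy the same recursion. ∎

## 3. The R-transform formula

We work with amalgamation. For Theorem 1 alone, take $B=\mathbb C$ and $E=\varphi$.

### 3.1. Setting

A Banach $B$-$B$-probability space [CNS2, S2] consists of the following data:

- unital Banach algebras $\mathcal A$ and $B$;
- bounded unital embeddings $b\mapsto L_b$ of $B$ and $b\mapsto R_b$ of $B^{\rm op}$ into $\mathcal A$, with commuting ranges;
- a bounded unital linear map $E:\mathcal A\to B$ satisfying
$$E(L_bR_{b'}Y)=bE(Y)b',\qquad E(YL_b)=E(YR_b).$$

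Left variables belong to the commutant $\mathcal A_\ell$ of the $R_b$. Right variables belong to the commutant $\mathcal A_r$ of the $L_b$.

Put $\mathcal A_i=\mathcal A_\ell$ for $i\le p$, and $\mathcal A_i=\mathcal A_r^{\rm op}$ for $i>p$. Then $x_i\in\mathcal A_i$, and each $\mathcal A_i$ contains $B$, through $L$ or $R$ respectively. For $Y_i\in\mathcal A_i$ define
$$\langle Y_1\cdots Y_n\rangle=E\Big(\prod\nolimits^{\to}_iY_i\Big).$$

This expression is $B$-balanced: it is unchanged when $b\in B$ is moved from the right of $Y_i$ to the left of $Y_{i+1}$. For $i<p$, this holds because $L_b$ commutes with the intervening right factors. For $i>p$, it holds because $R_b$ commutes with the intervening left factors. For $i=p$, move $L_b$ to the end of the product, replace it by $R_b$, and move it back to $Y_{p+1}$. The same rules show that the expression is a $B$-bimodule map.

More generally, let $i_1\le\dots\le i_d$ and $y_t\in\mathcal A_{i_t}$. Define $\langle y_1\cdots y_d\rangle$ by first multiplying, in $\mathcal A_i$, the letters with index $i$. An empty product is $1$.

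The order $y_1,\dots,y_d$ is exactly the order in which bi-non-crossing partitions become non-crossing. We list the arguments of bi-free cumulants in this order. The results we need from [CNS1, CNS2] (see also [S2, §2]) then read as follows. The bi-free cumulants are the $B$-balanced bimodule maps determined by
$$\langle y_1\cdots y_d\rangle=\sum_{\pi\in NC(d)}\kappa_\pi(y_1,\dots,y_d),\tag{6}$$
where $\kappa_\pi$ is the usual nested evaluation. Mixed cumulants of bi-free families vanish. For $B=\mathbb C$, these are the cumulants of [V1].

Möbius inversion in (6) gives $\|\kappa_\pi(y_1,\dots,y_d)\|\le c^d\prod_t\|y_t\|$ for some constant $c$. So all the series below converge absolutely for small arguments.

For $S=\{s_1<\dots<s_k\}$, define multilinear maps of $b=(b_1,\dots,b_{k-1})\in B^{k-1}$ by
$$G_S(z)(b)=\big\langle(z_{s_1}-x_{s_1})^{-1}b_1(z_{s_2}-x_{s_2})^{-1}\cdots b_{k-1}(z_{s_k}-x_{s_k})^{-1}\big\rangle,$$
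$$\mathsf R_S(u)(b)=\sum_{\mathbf m}\kappa\big(\underbrace{x_{s_1}u_{s_1},\dots,x_{s_1}u_{s_1},x_{s_1}b_1}_{m_{s_1}},\ \dots,\ \underbrace{x_{s_k}u_{s_k},\dots,x_{s_k}u_{s_k},x_{s_k}}_{m_{s_k}}\big).$$
In the second formula, $u_s\in B$ stands between consecutive copies of $x_s$, and $b_j$ stands between the last $x_{s_j}$ and the first $x_{s_{j+1}}$. Put $K_i(u_i)=u_i^{-1}+\mathsf R_{\{i\}}(u_i)$.

**Theorem 1′.** *Let $u_1,\dots,u_n\in B$ be invertible and sufficiently small, and put $z_i=K_i(u_i)$. Then each $G_e(z):B\to B$ with $|e|=2$ is invertible. For $k=|S|\ge2$,*
$$\mathsf R_S(u)(b)=(-1)^ku_{s_1}^{-1}b_1u_{s_2}^{-1}\cdots b_{k-1}u_{s_k}^{-1}-\sum_{D\in\mathcal D(S)}G(z)^D(b).$$

### 3.2. Proof of Theorem 1′

*Step 1: a matrix identity.* For a small upper triangular matrix $T$ over $B$, define upper triangular matrices by
$$\mathcal M(T)_{ij}=T_{ij}+\sum_{d\ge1}\ \sum_{i\le i_1\le\dots\le i_d\le j}\langle T_{ii_1}x_{i_1}T_{i_1i_2}\cdots x_{i_d}T_{i_dj}\rangle,$$
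$$\mathcal R(T)_{ij}=\sum_{d\ge1}\ \sum_{i=i_1\le\dots\le i_d=j}\kappa(x_{i_1}T_{i_1i_2},\dots,x_{i_{d-1}}T_{i_{d-1}i_d},x_{i_d}).$$
Only weakly increasing index sequences occur, so (6) applies to every term of $\mathcal M(T)_{ij}$.

Sort the partitions in (6) by the block containing the first letter, and let $j_1\le\dots\le j_r$ be the indices of the letters in that block. The factor before the block is $T_{ij_1}$. Summing over all letters and partitions between its $t$-th and $(t+1)$-st letters gives $\mathcal M(T)_{j_tj_{t+1}}$. Summing over everything after its last letter gives $\mathcal M(T)_{j_rj}$. Therefore
$$\mathcal M(T)=T+T\,\mathcal R(\mathcal M(T))\,\mathcal M(T).\tag{7}$$

*Step 2: diagonal entries.* The entry $g=\mathcal M(T)_{ii}$ depends only on $t=T_{ii}$. The map $t\mapsto g$ is invertible near $0$, since its derivative at $0$ is the identity. By (7), its inverse is
$$t=g\,(1+\mathsf R_{\{i\}}(g)g)^{-1}.$$
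Hence $z_i^{-1}$ is small, and $t=z_i^{-1}$ corresponds to $g=u_i$.

For $i<j$, the map
$$b\mapsto G_{ij}(z)(z_ibz_j)=\langle(1-z_i^{-1}x_i)^{-1}\,b\,(1-x_jz_j^{-1})^{-1}\rangle$$
is close to the identity. So $G_{ij}(z)$ is invertible.

*Step 3: off-diagonal entries.* Let $Z=\operatorname{diag}(z_i)$, let $N$ be small and strictly upper triangular, and take
$$T=(Z-N)^{-1}=\sum_{r=0}^{n-1}Z^{-1}(NZ^{-1})^r.$$
Substitute this into $\mathcal M(T)$, and group the terms by the entries of $N$ that they contain. The factors before, between and after those entries sum to resolvents, because $\sum_{m\ge0}(z_s^{-1}x_s)^mz_s^{-1}=(z_s-x_s)^{-1}$. Thus
$$\mathcal M(T)=\operatorname{diag}(u)+W,\qquad W=\Phi_{G(z)}(N).$$
This matrix is invertible, so (7) becomes
$$Z-N=(\operatorname{diag}(u)+W)^{-1}+\mathcal R(\operatorname{diag}(u)+W).$$

Now group the terms on the right by the entries of $W$ that they contain. The off-diagonal part of the equation becomes $N=\Phi_P(W)$, where
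$$P_S(b)=(-1)^ku_{s_1}^{-1}b_1u_{s_2}^{-1}\cdots b_{k-1}u_{s_k}^{-1}-\mathsf R_S(u)(b).$$
The polynomial identity $\Phi_P(\Phi_{G(z)}(N))=N$ holds for small $N$, and hence for all $N$. By Lemma 4 and the uniqueness of coefficients, $P_S=\sum_DG(z)^D$. ∎

### 3.3. Proof of Theorem 1

For $B=\mathbb C$ we have $C_S=u_S\mathsf R_S$. For small non-zero $u_i$, Theorem 1′ gives
$$C_S=(-1)^{|S|}-u_S\sum_D\frac{\prod_F(-G_F(K(u)))}{\prod_eG_e(K(u))}.$$
At each vertex of a dissection, the number of edges exceeds the number of cells by one. Hence $u_S\prod_Fu_F=\prod_eu_e$, and (2) follows.

Finally,
$$M_F=\varphi\Big(\prod\nolimits^{\to}_{i\in F}\big(1+u_iR_{x_i}(u_i)-u_ix_i\big)^{-1}\Big)$$
is holomorphic near $0$ and equals $1$ at $0$. So (2) is an identity of holomorphic germs. ∎

## 4. Proof of Theorem 2

**Lemma 5.** *In the setting of (3), fix $z\notin\mathbb R$ and put*
$$f_k(s)=\frac1{G_\mu(z)(\omega_k(z)-s)}-1 .$$
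*Then $\int f_k\,d\mu_k=0$. With norms taken in $L^2(\mu_k)$,*
$$\|f_1\|^2=\frac{\Im\omega_2-\Im z}{\Im\omega_1},\qquad\|f_2\|^2=\frac{\Im\omega_1-\Im z}{\Im\omega_2},\qquad\|f_1\|\|f_2\|=\theta(z).$$

*Proof.* The mean vanishes by (3). Also $\int|\omega_k-s|^{-2}d\mu_k(s)=-\Im G_\mu(z)/\Im\omega_k$. Therefore $\|f_k\|^2=\Im(1/G_\mu(z))/\Im\omega_k-1$. Now use the second identity in (3). ∎

*The denominators.* Let $f_{i,k}$ be the function of Lemma 5 for the index $i$, evaluated at $x_i^{(k)}$. This element is normal and centred. Let $e=\{i,j\}$, where $i$ precedes $j$ in the original order, and put
$$c_k=\lambda_k-1=\varphi(f_{i,k}f_{j,k}).$$
Then $\Delta_e=1-c_1c_2$. The Cauchy–Schwarz inequality and Lemma 5 give $|c_1c_2|\le\theta_i(z_i)\theta_j(z_j)$. This proves the inequality in (4).

Both sides of the remaining identities are therefore holomorphic on $(\mathbb C\setminus\mathbb R)^n$. It suffices to prove them when each $z_i$ lies far out in an upper or lower truncated cone, since such points form an open set meeting every component. There, $u$ is small, $z_i=K_{x_i}(u_i)$, and $\omega_{i,k}(z_i)=K_{x_i^{(k)}}(u_i)$. So $M_S$ and $M_S^{(k)}$ are the quantities of Theorem 1 for the three families, at the same point $u$. They are all close to $1$.

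*The identities.* Put $M_S^{(0)}=1$. These are the quantities of Theorem 1 for the zero family, whose cumulants vanish. By Theorem 1 and Lemma 4, the map $\Phi_M^{-1}$ has coefficients $(-1)^{|S|}-C_S$, and likewise for the other families. Since $C_S=C_S^{(1)}+C_S^{(2)}$, we obtain
$$\Phi_M^{-1}=\sum_{\alpha=0}^2\varepsilon_\alpha\Phi_{M^{(\alpha)}}^{-1},\qquad(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(-1,1,1).$$

Given $N$, put $W=\Phi_M(N)$ and $N^\alpha=\Phi_{M^{(\alpha)}}^{-1}(W)$. Also put $\lambda_0=1$ and
$$H_e^\alpha=\sum_{\partial F=e,\ |F|\ge3}w_\alpha(F)\prod_{e'\text{ short side of }F}N^\alpha_{e'} .\tag{8}$$
Since $w_\alpha(F)=\varepsilon_\alpha M_F^{(\alpha)}$, for each pair $e$ we have
$$N_e=\sum_\alpha\varepsilon_\alpha N_e^\alpha,\qquad W_e=\lambda_\alpha N_e^\alpha+\varepsilon_\alpha H_e^\alpha\quad(\alpha=0,1,2).$$

We solve these four linear equations for $W_e$ and the $N_e^\alpha$, using the relations
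$$\sum_\alpha\frac{\varepsilon_\alpha}{\lambda_\alpha}=\frac{\Delta_e}{\lambda_1\lambda_2},\qquad v_\alpha=\frac{\lambda_1\lambda_2}{\lambda_\alpha},\qquad Q_{\alpha\beta}=\frac{v_\beta-\delta_{\alpha\beta}\varepsilon_\alpha\Delta_e}{\lambda_\alpha}.$$
The result is
$$\Delta_eW_e=\lambda_1\lambda_2N_e+\sum_\alpha v_\alpha(e)H_e^\alpha,\qquad 
\Delta_eN_e^\alpha=v_\alpha(e)N_e+\sum_\beta Q_{\alpha\beta}(e)H_e^\beta.\tag{9}$$

Start from the first equation in (9), and substitute (8) and the second equation in (9) repeatedly. The process ends, because $H^\alpha_{ij}$ involves only pairs with difference less than $j-i$.

Each use of (8) adds a cell, of some colour $\alpha$. For each short side $e$ of that cell there are two possibilities. It may become a side of the final polygon, with weight $v_\alpha(e)N_e/\Delta_e$. Or it may become the base of a new cell of colour $\beta$, with weight $Q_{\alpha\beta}(e)/\Delta_e$. The base $e$ of the first cell has weight $v_\alpha(e)/\Delta_e$, where $\alpha$ is the colour of that cell. Every coloured dissection arises exactly once.

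The coefficient of $N_{s_1s_2}\cdots N_{s_{k-1}s_k}$ in $W_{\partial S}$ is $M_S$. Comparing coefficients gives the identity in (4), and (5). ∎

## 5. Proof of Theorem 3

Let $\mu_k,\nu_k$ be the marginals of $\eta_k$, and let
$$G_\eta(z,w)=\int\frac{d\eta(s,t)}{(z-s)(w-t)}.$$
We use the following facts from [HHW, §2].

- The operation $\boxplus\boxplus$ is weakly continuous.
- The marginals of $\eta$ are $\mu=\mu_1\boxplus\mu_2$ and $\nu=\nu_1\boxplus\nu_2$.
- The right side of (1) is additive under $\boxplus\boxplus$ when $1/z$ and $1/w$ lie in a suitable set $\{|\Re\zeta|\le c|\Im\zeta|,\ |\Im\zeta|\ge c'\}$.

Let $\omega_k$ and $\tilde\omega_k$ be the subordination functions for $\mu$ and $\nu$. Let $f_k$ and $g_k$ be the corresponding functions of Lemma 5, at $z$ and $w$ respectively. Put
$$c_k(z,w)=\int f_k(s)g_k(t)\,d\eta_k(s,t).$$
Additivity says that $G_\mu G_\nu/G_\eta=(1+c_1)^{-1}+(1+c_2)^{-1}-1$ on an open set meeting each component of $(\mathbb C\setminus\mathbb R)^2$. By Lemma 5, $|c_1c_2|<1$ on all of $(\mathbb C\setminus\mathbb R)^2$. Analytic continuation therefore gives, on this whole domain,
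$$G_\eta(z,w)=G_\mu(z)G_\nu(w)\,\frac{(1+c_1)(1+c_2)}{1-c_1c_2}.\tag{10}$$

Let $P_\epsilon$ be the Poisson kernel. The measure $(P_\epsilon\otimes P_\epsilon)*\eta$ tends weakly to $\eta$ as $\epsilon\downarrow0$, and has density
$$\varrho_\epsilon(x,y)=\frac1{2\pi^2}\Re\big[G_\eta(x+i\epsilon,y-i\epsilon)-G_\eta(x+i\epsilon,y+i\epsilon)\big].\tag{11}$$

### 5.1. Boundary values of the subordination functions

Let $U$ be the open set of those $x\in\mathbb R$ near which both $\omega_1|_{\mathbb C^+}$ and $\omega_2|_{\mathbb C^+}$ extend holomorphically with values in $\mathbb C^+$. Define $V$ in the same way from $\tilde\omega_1,\tilde\omega_2$. By (3), $\mu$ has a strictly positive analytic density on $U$, and so does $\nu$ on $V$.

The next lemma is essentially in [B]. We derive it from the main theorem of that paper.

**Lemma 6.** *If neither $\mu_1$ nor $\mu_2$ is a point mass, then $\mu(U)>0$, and $U$ carries the non-atomic part of $\mu$.*

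*Proof.* By [B, Theorem 4.1], $\mu$ has no singular continuous part and $\mu^{\rm ac}\ne0$. By Fatou's theorem and (3), for $\mu^{\rm ac}$-almost every $x$ the limits $\alpha_k=\omega_k(x+i0)$ exist, are finite, and satisfy $\Im(\alpha_1+\alpha_2)>0$.

The function $h_k(\zeta)=1/G_{\mu_k}(\zeta)-\zeta$ maps $\mathbb C^+$ into $\mathbb C^+$, because $\mu_k$ is not a point mass. By (3),
$$\omega_2=z+h_1(\omega_1),\qquad\omega_1=z+h_2(\omega_2).$$
At least one $\alpha_k$ lies in $\mathbb C^+$, so both do. Thus $\alpha_1$ is a fixed point of the self-map $\psi_x(\zeta)=x+h_2(x+h_1(\zeta))$ of $\mathbb C^+$.

If $\psi_x'(\alpha_1)\ne1$, the implicit function theorem gives a unique holomorphic solution of $\zeta=\psi_z(\zeta)$ near $(x,\alpha_1)$. It agrees with $\omega_1$ on a vertical segment above $x$, so it extends $\omega_1$. Then $\omega_2$ extends too, and $x\in U$.

If $\psi_x'(\alpha_1)=1$, the Schwarz–Pick lemma shows that $\psi_x$ is the identity and that $h_1,h_2$ are Möbius maps. Since $h_k(iy)=o(y)$, the values $h_k(\infty)$ are finite. The equation $\psi_x(\infty)=\infty$ then says that $x+h_1(\infty)$ is the pole of $h_2$. This holds for at most one $x$. ∎

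The lines through atoms of the marginals cause no difficulty. If $\mu(\{x\})>0$, then for every Borel set $Y$,
$$\eta(\{x\}\times Y)\le\nu(Y)=\frac{(\mu\otimes\nu)(\{x\}\times Y)}{\mu(\{x\})}.\tag{12}$$
The same holds for horizontal lines through atoms of $\nu$.

### 5.2. Zeros of the denominator

Assume that none of the four marginals $\mu_k,\nu_k$ is a point mass. Near any $(x,y)\in U\times V$, the functions $G_\mu(z)$, $G_\nu(w)$, $c_1$ and $c_2$ extend holomorphically from each of the two domains $\mathbb C^+\times\mathbb C^\pm$. Let $\mathcal E$ be the set of $(x,y)\in U\times V$ such that $(c_1c_2)(x+i0,y\pm i0)=1$ for at least one sign.

**Lemma 7.** *If $(x,y)\in\mathcal E$, there is a Möbius transformation $m$ whose graph contains both $\operatorname{supp}\eta_1$ and $(x,y)-\operatorname{supp}\eta_2$.*

*Proof.* Fix the relevant sign, and let $f_k,g_k$ denote the boundary values. With $\alpha_k=\omega_k(x+i0)$, (3) gives
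$$f_1(s)=\frac{\alpha_2-x+s}{\alpha_1-s},\qquad f_2(s)=\frac{\alpha_1-x+s}{\alpha_2-s}.$$
These Möbius maps are non-constant, because $\alpha_1+\alpha_2-x\ne0$. They have no real zeros or poles, and they satisfy $f_1(x-s)f_2(s)=1$. The maps $g_k^*(t)=\overline{g_k(\bar t)}$ have the same properties, with $g_1^*(y-t)g_2^*(t)=1$.

Passing to the boundary in Lemma 5 gives $\|f_1\|\|f_2\|=\|g_1\|\|g_2\|=1$. Since $c_1c_2=1$, both Cauchy–Schwarz inequalities $|c_k|\le\|f_k\|\|g_k\|$ are equalities. So there are constants $\rho_k\ne0$ such that
$$g_k^*(t)=\rho_kf_k(s)$$
holds $\eta_k$-almost everywhere. By continuity it holds on $\operatorname{supp}\eta_k$. It follows that $c_k=\bar\rho_k\|f_k\|^2$, and hence $\rho_1\rho_2=1$.

Put $m=(g_1^*)^{-1}\circ(\rho_1f_1)$. On $\operatorname{supp}\eta_1$ we have $t=m(s)$. On $\operatorname{supp}\eta_2$ we have
$$g_1^*(y-t)=\frac1{g_2^*(t)}=\frac1{\rho_2f_2(s)}=\rho_1f_1(x-s),$$
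that is, $y-t=m(x-s)$. ∎

**Lemma 8.** *If neither (L) nor (T) holds, then $\mathcal E$ has at most two points.*

*Proof.* Suppose that $\mathcal E\neq\emptyset$. By Lemma 7, each support is the graph of an injective function. Since (T) fails, one of the supports has at least three points. The definition of $\mathcal E$ is symmetric in $\eta_1,\eta_2$, so we may assume that this is $\operatorname{supp}\eta_1$.

Three points determine $m$. Hence $m$ is real and is the same for all $(x,y)\in\mathcal E$. If $m$ were affine, (L) would hold. So $m(s)=t_0+r/(s-s_0)$ with $r\ne0$.

Fix distinct points $(s_1,t_1),(s_2,t_2)$ of $\operatorname{supp}\eta_2$. Then $t_1\ne t_2$. Subtracting the two equations $y-t_j=m(x-s_j)$ gives
$$(t_2-t_1)(x-s_1-s_0)(x-s_2-s_0)=r(s_1-s_2).$$
This equation has at most two solutions $x$, and each determines $y=t_1+m(x-s_1)$. ∎

Assume that neither (L) nor (T) holds. On $(U\times V)\setminus\mathcal E$, formulas (10) and (11) show that $\varrho_\epsilon$ converges locally uniformly to a real-analytic function. This function is the density of $\eta$ there. Moreover $\eta(\mathcal E)=0$, because $\mathcal E$ is finite and $\mu$ has no atoms in $U$. Together with Lemma 6, this proves (b).

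On $U\times V$, Lebesgue measure is equivalent to $\mu\otimes\nu$. By Lemma 6, the rest of $\eta$ is carried by the lines through atoms of the marginals. So (12) gives $\eta\ll\mu\otimes\nu$.

### 5.3. The case of a degenerate marginal

Suppose that one of the four marginals is a point mass. Then neither (L) nor (T) holds. By symmetry and translation, we may assume that $\mu_1=\delta_0$. Then $\nu_1$ is not a point mass, $\mu=\mu_2$, $\omega_2(z)=z$ and $c_1=0$.

If $\nu_2$ is a point mass, then $c_2=0$ as well, and (10) gives $\eta=\mu\otimes\nu$.

Otherwise Lemma 6 applies to $\nu$. Formula (10) reads $G_\eta(z,w)=G_{\eta_2}(z,\tilde\omega_2(w))$. Hence
$$\varrho_\epsilon(x,y)=-\frac1\pi\int P_\epsilon(x-s)\,\Im\frac1{\tilde\omega_2(y+i\epsilon)-t}\,d\eta_2(s,t)\le\frac{(P_\epsilon*\mu)(x)}{\pi\,\Im\tilde\omega_2(y+i\epsilon)}.$$
Let $J$ be an open interval with compact closure in $V$. Letting $\epsilon\downarrow0$, we see that on $\mathbb R\times J$ the measure $\eta$ is bounded by a constant multiple of $\mu\otimes dy$. So $\eta\ll\mu\otimes\nu$ on $\mathbb R\times V$. The rest of $\eta$ is carried by horizontal lines through atoms of $\nu$, where the horizontal form of (12) applies.

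### 5.4. The exceptional cases

First let $\eta_1,\eta_2$ have compact support. Let $(\mathcal N,\tau)$ be the tracial free product of $L^\infty(\eta_1)$ and $L^\infty(\eta_2)$, and let $a_k,b_k\in L^\infty(\eta_k)$ be the coordinate functions.

On $L^2(\mathcal N)$, left multiplication by $a_k$ and right multiplication by $b_k$ form a pair with law $\eta_k$. The two pairs are bi-free by the definition of bi-freeness [V1]. With $a=a_1+a_2$ and $b=b_1+b_2$, it follows that
$$\int q_1(s)q_2(t)\,d\eta=\tau(q_1(a)q_2(b))$$
for all real polynomials $q_1,q_2$. In particular, if $q_1(a)=q_2(b)$, then $\int(q_1(s)-q_2(t))^2d\eta=0$. So $\eta$ is then carried by the curve $q_1(s)=q_2(t)$.

In case (L), we have $b_k=ra_k+l_k$ with $r\ne0$. So $\eta$ is carried by the line $t=rs+l_1+l_2$. By truncation and weak continuity, this remains true for unbounded supports.

In case (T), after translations we have $a_k=A_k\sigma_k$ and $b_k=B_k\sigma_k$, where $\sigma_k^2=1$ and $A_k,B_k$ are non-zero real numbers. Then
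$$\frac{a^2-A_1^2-A_2^2}{A_1A_2}=\sigma_1\sigma_2+\sigma_2\sigma_1=\frac{b^2-B_1^2-B_2^2}{B_1B_2},$$
so $\eta$ is carried by a conic.

In both cases, $\eta$ is carried by a curve $\Gamma$ that meets each horizontal line in at most two points. Since $\mu$ has no atoms in $U$, Fubini's theorem shows that $\Gamma\cap(U\times\mathbb R)$ is $\mu\otimes\nu$-null. Its $\eta$-measure is $\mu(U)$, which is positive by Lemma 6. Thus $\eta\not\ll\mu\otimes\nu$. This completes the proof of Theorem 3. ∎
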